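\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S^{\mathrm n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title{Orbit Geometry in Finite-Precision Algebraic Quantum Field Theory:
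Parcels, Factors and the Flow of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the parcel classification of factors in Interval Algebraic
Quantum Field Theory (IAQFT) from the five Murray--von Neumann classes to
the flow of weights. The invariant is the \emph{orbit space}, the metric
space of normal states modulo approximate unitary equivalence. Its
diameter is known to determine the parameter of a Type~$\III_\lambda$
factor, and Haagerup and St{\o}rmer computed the whole space from the flow
of weights. We solve the inverse problem.

Two nontrivial factors with separable predual have isometric orbit spaces
if and only if they have the same type and, in Type~$\III_0$, their flows
of weights are conjugate or adjoint in the sense of Vaes and Verjans. In
Type~$\III_0$ we determine all surjective isometries, with no assumption
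of affinity. Those commuting with the adjunction of a maximally mixed
qubit correspond bijectively to conjugacies of the flows. The orbit space
with this one operation is therefore a complete invariant of injective
factors, and the operation cannot be omitted.

In Type~$\III$ the invariant can be formed inside any single parcel, and
the modular spectrum of every parcel equals the Connes invariant.
Finitely many orbit distances known to finite precision, however, never
separate two Type~$\III_0$ factors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Algebraic quantum field theory describes local observables by von Neumann
algebras, which are typically factors of Type~$\III$. Connes divided these
factors into the types $\III_\lambda$, $0\leq\lambda\leq1$
\cite{Connes73}, and Connes and Takesaki attached to each an ergodic flow,
the flow of weights \cite{CT}. For $\lambda>0$ the flow is determined by
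$\lambda$. In Type~$\III_0$ every properly ergodic flow occurs. One would
like to know how much of this structure is visible in the states and in
their distinguishability.

Edalat's Interval Algebraic Quantum Field Theory (IAQFT) \cite{Edalat}
approaches the question through \emph{parcels}, the convex open sets of
states compatible with observations of finite precision. Parcels
concentrating on a projection shrink to a face of the normal state space,
on which the unitaries of the corner act by conjugation. By
\cite[Thm.~14.5]{Edalat}, the extreme points and fixed points of these
faces distinguish the classes $\I_n$, $\I_\infty$, $\II_1$, $\II_\infty$
and $\III$. All Type~$\III$ factors fall into one class. Recovering the
Connes invariant and the flow of weights from parcels is left open in
\cite[Sec.~15]{Edalat}.

The present paper uses the same faces and the same action, and measures
the distances between orbits. The resulting metric space $\Q(\M)$ has
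long been studied. For a Type~$\III_1$ factor it is a point \cite{CS}, and
its diameter determines $\lambda$ in Type~$\III_\lambda$ \cite{CHS}.
Van Luijk, Stottmeister, Werner and Wilming interpreted the diameter as an
error in embezzling entanglement and characterised all types and subtypes
operationally \cite{LSWW1,LSWW2}. Within Type~$\III_0$, their two
embezzlement invariants record whether the flow has an invariant
probability measure in its measure class. Recently the underlying
equivalence of states was shown to be the same in norm, order and relative
entropy \cite{LLSW}. The closest earlier result, and our starting point,
is the theorem of Haagerup and St{\o}rmer \cite{HS} that computes
$\Q(\M)$ from the flow of weights.

Our main result, Theorem~\ref{thm:main}, goes in the opposite direction
and classifies the orbit spaces of factors with separable predual up to
isometry. The metric alone determines the type. In Type~$\III_0$ it
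determines the entire flow of weights up to exactly one ambiguity, the
passage to the \emph{adjoint flow} that Vaes and Verjans introduced in
orbit equivalence theory \cite{VV}. Every surjective isometry comes from a
unique conjugacy with either the flow or its adjoint. The two cases are
distinguished by \emph{doubling}, the operation of adjoining a maximally
mixed qubit. To our knowledge, neither the classification nor the
description of the isometries was known.

These results should be distinguished from the rigidity of the state space
itself, whose surjective isometries are affine \cite{MT,Mori}. The orbit
space carries much less information, and its isometries need not be affine
in the Haagerup--St{\o}rmer coordinates. In Type~$\II_\infty$, for
instance, an orbit is a continuous Young diagram, and transposition of
diagrams is an isometry that is not affine.

The proof represents Type~$\III_0$ orbits as diagrams too, in a measure
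space filled by ordered planes. We show that an isometry extends to
diagrams of smaller measure, then to points, and finally that order and
measure together determine the dynamics. Several ingredients are borrowed.
The action of the plane is that of \cite{VV}. Reading an $L^1$ distance as
a squared Hilbert distance goes back to Schoenberg \cite{Schoenberg}, and
coding a measured order by countably many monotone sets to Arveson
\cite{Arveson}. The last step is a measurable analogue of the principle
that causal order and volume determine a spacetime \cite{Zeeman,Malament}.

Section~\ref{sec:background} states the known results that we use, and
Section~\ref{sec:spectra} settles the question on parcel spectra.
Sections~\ref{sec:diagrams}--\ref{sec:rigidity} treat diagrams, extension
of isometries and rigidity. Section~\ref{sec:classification} proves the
classification and shows that it is sharp. Open problems and conclusions
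follow, and five auxiliary lemmas are proved in Appendix~\ref{app:proofs}.

\section{Orbit Spaces and the Flow of Weights}
\label{sec:background}

Throughout, factors have separable predual and are different from
$\mathbb C$. General references are \cite{KR,Takesaki}. A \emph{normal
parcel} is a non-empty convex subset of the normal state space $\Sn(\M)$
that is relatively open for $\sigma(\M_*,\M)$. As in \cite{Edalat}, a
nonzero projection $p$ determines parcels and a limiting face
\[
O_n(p)=\{\omega:\omega(p)>1-\tfrac1n\},
\qquad
F_p=\bigcap_nO_n(p)\cong\Sn(p\M p).
\]

\begin{definition}[Orbit space]
For $\varphi,\psi\in\Sn(\M)$ set
\[
d(\varphi,\psi)=\inf_{u\in\mathcal U(\M)}\|\varphi\circ\Ad u-\psi\|.
\]
The \emph{orbit space} $\Q(\M)$ is the metric space obtained by
identifying states at distance zero. The class of $\varphi$ is written
$[\varphi]$.
\end{definition}

Thus $\Q(p\M p)$ is the orbit space of the conjugation action on $F_p$.
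The norm is itself a parcel quantity. Since
$\frac12\|\varphi-\psi\|=\sup_q|\varphi(q)-\psi(q)|$, with $q$ ranging
over projections, this number is the infimum of the widths $\varepsilon$
such that, for every $q$, some parcel
$\{\omega:a<\omega(q)<a+\varepsilon\}$ contains both states.

\begin{fact}[Semifinite orbit spaces]
\label{fact:semifinite}
Let $\M$ be a semifinite factor. Normalise its trace to be $1$ on minimal
projections in Type~$\I$ and on the identity in Type~$\II_1$. Assign to a
state with density $\rho$ the function
\[
f(x)=\inf\{a\geq0:\Tr 1_{(a,\infty)}(\rho)\leq x\}.
\]
This is an isometry of $\Q(\M)$ into $L^1(0,\infty)$. Its range consists
of the non-increasing probability densities that vanish beyond $\Tr 1$
and, in Type~$\I$, are constant between consecutive integers.
\textup{(\cite{HN,HS}; see also \cite[App.~A]{LSWW2}.)}
\end{fact}

A \emph{flow} will mean an ergodic nonsingular action $\alpha$ of $\R$ on
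a standard probability space $(X,\mu)$. A \emph{conjugacy} from $\alpha$
to $\alpha'$ is a nonsingular isomorphism $\beta$, taken modulo null sets,
with $\beta\alpha_s=\alpha'_s\beta$ almost everywhere for each $s$. A flow
is \emph{properly ergodic} if every orbit is null. Almost every point then
has trivial stabiliser, because a periodic ergodic flow is essentially
transitive. Define
\[
\K(\alpha)=\bigl\{\text{probability measures }\chi\ll\mu:\
\chi(\alpha_sB)\geq e^{-s}\chi(B)\text{ for all Borel }B,\ s\geq0\bigr\},
\]
a convex set which we equip with the $L^1$ distance of densities.

Let $(\widetilde\M,\theta,\Tr)$ be the continuous core of $\M$, with
$\Tr\circ\,\theta_s=e^{-s}\Tr$. The \emph{flow of weights} $\alpha^\M$ is
defined by writing the centre of $\widetilde\M$ as $L^\infty(X,\mu)$ and
$\theta_s(z)=z\circ\alpha^\M_{-s}$. It is trivial in Type~$\III_1$, the
rotation of a circle of length $-\log\lambda$ in Type~$\III_\lambda$ for
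$0<\lambda<1$, and properly ergodic in Type~$\III_0$. The dual weight of a
normal state $\varphi$ has a density $\rho_\varphi$ relative to $\Tr$,
with $\theta_s(\rho_\varphi)=e^{-s}\rho_\varphi$. Put
\[
e_\varphi=1_{(1,\infty)}(\rho_\varphi),
\qquad
\widehat\varphi(z)=\Tr(e_\varphi z)\quad(z\in L^\infty(X,\mu)).
\]

\begin{fact}[Type~$\III$ orbit spaces]
\label{fact:HS}
For a Type~$\III$ factor, $[\varphi]\mapsto\widehat\varphi$ is an isometry
of $\Q(\M)$ onto $\K(\alpha^\M)$ \textup{\cite[Main Theorem]{HS}}. In
Type~$\III_\lambda$ the diameter is
$2(1-\sqrt\lambda)/(1+\sqrt\lambda)$ \textup{\cite{CS,CHS}}.
\end{fact}

We identify $\Q(\M)$ with $\K(\alpha^\M)$ in this way.

\begin{fact}[Injective factors]
\label{fact:injective}
An injective factor is determined up to isomorphism by its type and, in
Type~$\III_0$, the conjugacy class of its flow of weights. Every properly
ergodic flow occurs \textup{\cite{Connes76,Krieger,Haagerup}}. Every
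conjugacy between the flows of two injective Type~$\III_0$ factors is
induced by a $*$-isomorphism \textup{\cite{Hamachi,ST}}.
\end{fact}

A Type~$\III$ factor is isomorphic to its tensor product with
$M_2(\mathbb C)$, so a maximally mixed qubit can be adjoined to a state
without changing the algebra.

\begin{definition}[Doubling]
Let $\M$ be of Type~$\III$ and let $a_1,a_2\in\M$ be isometries with
orthogonal ranges. \emph{Doubling} is the map
\[
\mathsf D[\varphi]
=\bigl[\tfrac12\varphi(a_1^*\,\cdot\,a_1)
+\tfrac12\varphi(a_2^*\,\cdot\,a_2)\bigr].
\]
\end{definition}

The state $\psi$ on the right has
$\rho_\psi=\frac12\sum_ia_i\rho_\varphi a_i^*$, so that
$e_\psi=\sum_ia_i\theta_{\log2}(e_\varphi)a_i^*$. For central $z$ this
gives
$\widehat\psi(z)=2\Tr(\theta_{\log2}(e_\varphi)z)
=\widehat\varphi(\theta_{-\log2}z)$.
Hence $\mathsf D$ is well defined, independent of $a_1,a_2$, and given by
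the push-forward
\begin{equation}
\label{eq:doubling}
\mathsf D\chi=(\alpha^\M_{\log2})_*\chi .
\end{equation}
This relation between ancillas and the flow also underlies \cite{LSWW1}.

\begin{lemma}[Dense span]
\label{lem:span}
For every flow, $\K(\alpha)$ spans a dense subspace of $L^1(X,\mu)$.
\end{lemma}

\begin{proof}
For a probability measure $\eta\ll\mu$ let
$\chi=\int_0^\infty e^{-t}(\alpha_t)_*\eta\,dt$. For $s\geq0$,
\[
\chi(\alpha_sB)=e^{-s}\int_{-s}^\infty e^{-t}\eta(\alpha_{-t}B)\,dt
\geq e^{-s}\chi(B),
\]
so $\chi\in\K(\alpha)$. The map $\eta\mapsto\chi$ is a resolvent of the
generator of the strongly continuous group $(\alpha_t)_*$ on $L^1$, and
therefore has dense range.
\end{proof}

\section{Parcel Spectra and the Connes Invariant}
\label{sec:spectra}

For a normal parcel $O$, let $S_O(\M)$ be the intersection of the modular
spectra $\Sp\Delta_\psi$ over the faithful states $\psi\in O$. It is asked
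in \cite[Sec.~15]{Edalat} when families of these sets recover the Connes
invariant $S(\M)$. Any one parcel suffices. The reason is the weak density
of unitary orbits in Type~$\III$, a folklore fact for which we claim no
novelty (compare \cite{KOS}). We prove it in the form needed here.

\begin{proposition}[One parcel suffices]
\label{prop:parcel}
Let $O$ be a normal parcel of a Type~$\III$ factor $\M$. Then $O$ contains
a face $F_p$ with $p\neq0$, it meets every unitary orbit, and
$S_O(\M)=S(\M)$.
\end{proposition}

\begin{proof}
Choose $\varphi\in O$, self-adjoint contractions $A_1,\ldots,A_k$ and
$\varepsilon>0$ such that $O$ contains every normal state $\omega$ with
$|\omega(A_i)-\varphi(A_i)|<3\varepsilon$ for all $i$.

As a $C^*$-algebra, $\M$ is simple \cite[Sec.~6.8]{KR}, unital and
infinite-dimensional. Its pure states are therefore weak$^*$ dense among
all states \cite[11.2.4]{Dixmier}. Take a pure state $\sigma$ with
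$|\sigma(A_i)-\varphi(A_i)|<\varepsilon$, and put $B_i=A_i-\sigma(A_i)1$.
Excision of pure states \cite[Prop.~2.2]{AAP} gives $x\geq0$ of norm one
with $\|xB_ix\|<\varepsilon/4$ for all $i$. Let $p\neq0,1$ be a projection
below $1_{[1/2,1]}(x)$. Then $p=xb$ with $\|b\|\leq2$, so
$\|pB_ip\|<\varepsilon$. For $\omega\in O_n(p)$, Cauchy--Schwarz gives
\[
|\omega(B_i)|\leq\|pB_ip\|+2\|B_i\|\,\omega(1-p)^{1/2}
<\varepsilon+4n^{-1/2}.
\]
Hence $F_p\subseteq O_n(p)\subseteq O$ for large $n$.

Given a normal state $\psi$, choose a projection $q\neq0,1$ with
$\psi(q)>1-1/n$. In Type~$\III$ the projections $p$ and $q$ are unitarily
conjugate, so the orbit of $\psi$ meets $O_n(p)$. Faithfulness and
$\Sp\Delta_\psi$ are constant on orbits. Thus $S_O(\M)$ is the
intersection of $\Sp\Delta_\psi$ over all faithful normal states, which
for a $\sigma$-finite Type~$\III$ factor is $S(\M)$
\cite[Sec.~3.2]{Connes73}.
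\end{proof}

Since $p\M p\cong\M$, every parcel of a Type~$\III$ factor contains a
limiting face whose orbit space, with its doubling map, is a copy of
$\Q(\M)$. We now determine what this space remembers.

\section{Diagrams and the Adjoint Flow}
\label{sec:diagrams}

\subsection{Diagrams and Transposition}

It is convenient to work in a topological model. The next lemma, and
Lemmas~\ref{lem:diagram} and~\ref{lem:exact}, are proved in
Appendix~\ref{app:proofs}.

\begin{lemma}[Continuous model]
\label{lem:model}
Every flow is conjugate to a continuous flow $\alpha$ on a compact
metrisable space $X$, with a probability measure $\mu$ of full support,
such that $\mu(\alpha_sB)=\int_Be^{\ell(s,x)}d\mu(x)$ for a continuous
function $\ell$ satisfying
\[
\ell(s+t,x)=\ell(s,\alpha_tx)+\ell(t,x),
\qquad
|\ell(s,x)|\leq|s|/2.
\]
\end{lemma}

Fix such a model. On $Y=X\times\R$, with measure $dm=e^r\,d\mu(x)\,dr$,
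define two commuting actions of $\R$,
\[
h_s(x,r)=(\alpha_sx,\;r-s-\ell(s,x)),
\qquad
v_t(x,r)=(x,\;r-t).
\]
Up to the sign of $r$, this is the construction of \cite[Prop.~3.1]{VV}.
For $g=(s,t)\in\R^2$ write $gy=h_sv_ty$, and write $g\geq0$ if $s,t\geq0$.
Regarding $r$ as a function on $Y$, we have
\begin{align}
m(gA)&=e^{-s-t}m(A),\label{eq:scale}\\
\tfrac12(s+t)\leq r(y)-r(gy)&\leq\tfrac32(s+t)
\qquad(g\geq0).\label{eq:height}
\end{align}

Let $w$ be either of $h,v$, and let $\bar w$ be the other. By
\eqref{eq:height}, every $w$-orbit meets $Z=\{r=0\}$ exactly once, and
$(z,a)\mapsto w_{-\log a}z$ is a homeomorphism of $Z\times(0,\infty)$ onto
$Y$. In these \emph{$w$-coordinates}, \eqref{eq:scale} gives
\[
w_t(z,a)=(z,e^{-t}a),
\qquad
m=\nu_w\otimes da,
\]
where $\nu_w(B)=m(B\times(0,1))$ is a probability measure. Let
$\pi_w:Y\to Z$ be the first coordinate. Then $\bar w$ induces a
nonsingular action $\alpha^w$ on $(Z,\nu_w)$, with $\alpha^v=\alpha$. Its
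invariant sets and orbits correspond under $\pi_w$ to those of $\R^2$.
Hence the action of $\R^2$ and the action $\alpha^h$ are ergodic, and
$\alpha^h$ is properly ergodic exactly when $\alpha$ is.

\begin{definition}[Adjoint flow {\cite[Def.~3.2]{VV}}]
The \emph{adjoint} of $\alpha$ is $\alpha^\dagger:=\alpha^h$.
\end{definition}

Up to conjugacy it does not depend on the model, and
$\alpha^{\dagger\dagger}$ is conjugate to $\alpha$ \cite[Prop.~3.1]{VV}.

\begin{definition}[Diagram]
A \emph{diagram} is a set $A\subseteq Y$ of finite measure such that
$gA\subseteq A$ modulo null sets for each $g\geq0$. Diagrams modulo null
sets form a metric space $\LL$ with distance $m(A\triangle B)$. We write
$\LL_1$ and $\LL_{\leq1}$ for those of measure one and at most one.
\end{definition}

\begin{lemma}[Diagram representation]
\label{lem:diagram}
For $w\in\{h,v\}$, the marginal $P_wA=(\pi_w)_*(m|_A)$ defines an isometry
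of $\LL_1$ onto $\K(\alpha^w)$, and
$P_w(\bar w_sw_{-s}A)=(\alpha^w_s)_*P_wA$ for all $s\in\R$.
\end{lemma}

The same diagrams thus describe both $\K(\alpha)$ and
$\K(\alpha^\dagger)$. We obtain a surjective isometry, the
\emph{transposition}, which reverses time:
\begin{equation}
\label{eq:transpose}
\mathsf t=P_hP_v^{-1}:\K(\alpha)\longrightarrow\K(\alpha^\dagger),
\qquad
\mathsf t\circ(\alpha_s)_*=(\alpha^\dagger_{-s})_*\circ\mathsf t.
\end{equation}

\begin{example}[Young diagrams and time reversal]
For the translation flow on $\R$, the space $Y$ is a quadrant with its
area measure, $h$ and $v$ contract the two axes, and $\mathsf t$ reflects
a diagram in the diagonal.

If instead $\mu$ is invariant, then $\ell=0$ and
$\pi_h(x,r)=(\alpha_rx,0)$, so $\alpha^\dagger_t=\alpha_{-t}$. (The remark
after Definition~3.2 in the arXiv version of \cite{VV} omits this reversal
of time. We do not use that remark.)
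\end{example}

\subsection{The Order on Points}

Write $y\leq z$ if $y=gz$ for some $g\geq0$. By \eqref{eq:height} this is
a partial order on $Y$. A \emph{lower set} is a set $A$ with
$gA\subseteq A$ exactly, for all $g\geq0$. For Borel $V$, the lower set
$\dn V=\bigcup_{g\geq0}gV$ is analytic, hence measurable, and it is open
when $V$ is open.

\begin{lemma}[Exact representatives]
\label{lem:exact}
Every diagram agrees almost everywhere with a Borel lower set.
\end{lemma}

\begin{lemma}[Small and escaping diagrams]
\label{lem:small}
Let $\alpha$ be properly ergodic.
\begin{enumerate}
\item[\rm(i)] If $V\subseteq\{r>b\}$ is Borel and $R<b$, then
$m(\dn V\cap\{r<R\})\leq2e^{-(b-R)/3}\,m(\dn V)$.
\item[\rm(ii)] There is a countable cover $\mathcal W$ of $Y$ by open
lower sets of measure less than one, such that $y\leq z$ if and only if
every $W\in\mathcal W$ containing $z$ contains $y$.
\item[\rm(iii)] There are $D_n\in\LL_1$ with $m(D_n\cap B)\to0$ for every
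set $B$ of finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y=h_sv_tz$ with $z\in V$, $s,t\geq0$ and $r(y)<R$. By
\eqref{eq:height}, one of $s,t$ exceeds $c=(b-R)/3$. Hence
$y\in h_c\dn V\cup v_c\dn V$, and \eqref{eq:scale} gives the bound.

(ii) Fix a countable base of non-empty relatively compact open sets $V$.
Each satisfies $0<m(\dn V)<\infty$, since $m$ has full support and
$m\{r<b\}=e^b$. Let $V_k$ be a decreasing neighbourhood basis at $z$ taken
from this base. Suppose that $y=g_kz_k$ for all $k$, with $z_k\in V_k$ and
$g_k\geq0$. By \eqref{eq:height} the $g_k$ are bounded, and a convergent
subsequence shows that $y\leq z$. Therefore
\[
\bigcap_k\dn V_k=\{y:y\leq z\}.
\]
This set lies over one orbit of $\alpha$ and is null, so
$m(\dn V_k)\to0$. The sets $\dn V$ of measure less than one, with $V$ in
the base, consequently form the required family.

(iii) By the preceding argument there is an open $V\subseteq\{r>n\}$ with
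$0<m(\dn V)<1$. Choose $t>0$ such that $D_n=\dn(v_{-t}V)$ has measure one.
As $v_{-t}V\subseteq\{r>n\}$, part (i) gives, for $n>R$,
\[
m(D_n\cap B)\leq2e^{-(n-R)/3}+m(B\cap\{r\geq R\}).
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Extension of Isometries}
\label{sec:extension}

Distances in $\LL_1$ give the measures of pairwise intersections. To
recover points we need multiple intersections, and $\LL_1$ is not closed
under intersection. The escaping diagrams $D_n$ overcome this difficulty.
We give the argument in a form that also covers the semifinite factors.

\begin{definition}[Admissible family]
A family $\LL$ of sets of finite measure, modulo null sets, in a
$\sigma$-finite measure space $(Y,m)$ is \emph{admissible} if:
\begin{enumerate}
\item[\rm(A1)] it is closed under finite unions, finite intersections and
limits in the distance $m(A\triangle B)$;
\item[\rm(A2)] each $A\in\LL$ belongs to an increasing family
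$(A^{(c)})_{c\geq0}$ in $\LL$ with $A^{(1)}=A$ and $m(A^{(c)})=c\,m(A)$;
\item[\rm(A3)] it contains sets $D_n$ of measure one with
$m(D_n\cap B)\to0$ whenever $m(B)<\infty$.
\end{enumerate}
\end{definition}

\begin{example}[Admissible families of factors]
\label{ex:admissible}
The diagrams of a properly ergodic flow are admissible. Property
\textup{(A1)} follows from \eqref{eq:scale}, \textup{(A2)} holds with
$A^{(c)}=v_{-\log c}A$ and $A^{(0)}=\varnothing$, and \textup{(A3)} is
Lemma~\ref{lem:small}\textup{(iii)}.

In Types $\I_\infty$, $\II_1$ and $\II_\infty$, take the subgraphs in
$(0,\infty)^2$ of the non-negative multiples of the functions in
Fact~\ref{fact:semifinite}. These multiples are stable under maxima,
minima, $L^1$ limits and scaling, which gives \textup{(A1)} and
\textup{(A2)}. For \textup{(A3)} take $D_n=(0,n)\times(0,1/n)$ in
Type~$\I_\infty$ and $D_n=(0,1/n)\times(0,n)$ in Type~$\II$.

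In all four types $\I_\infty,\II_1,\II_\infty,\III_0$, the orbit space is
therefore isometric to $\LL_1$ for an admissible family $\LL$. By
\textup{(A3)} it has diameter $2$.
\end{example}

\begin{theorem}[Extension below unit measure]
\label{thm:extension}
Let $\LL$ and $\LL'$ be admissible families in $(Y,m)$ and $(Y',m')$.
Every surjective isometry $T:\LL_1\to\LL_1'$ extends to a bijection
$T:\LL_{\leq1}\to\LL'_{\leq1}$ such that
\[
m'(TA\cap TB)=m(A\cap B),
\qquad
T(A\cap B)=TA\cap TB.
\]
\end{theorem}

\begin{proof}
For $E,G\in\LL_1$ the real $L^2$ inner product is
$\langle1_E,1_G\rangle=1-\frac12m(E\triangle G)$. Hence
$1_E\mapsto1_{TE}$ extends to a linear isometry $U$ from the closed span
$H\subseteq L^2(m)$ of these indicators onto the corresponding closed span
$H'\subseteq L^2(m')$. By (A3), $1_{D_n}\to0$ weakly. It follows that
$1_{TD_n}\to0$ weakly in $H'$, and hence in $L^2(m')$.

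Fix $A\in\LL_{\leq1}$. By (A2) there is $E\in\LL_1$ containing $A$. By the
intermediate value theorem there are $c_n\in[0,1]$ such that
\[
A_n=A\cup D_n^{(c_n)}\in\LL_1 .
\]
Since $0\leq1_{A_n}-1_A\leq1_{D_n}$, we have $1_{A_n}\to1_A$ weakly. Thus
$1_A\in H$, and $f=U1_A$ is the weak limit of $1_{TA_n}$. In particular
$0\leq f\leq1$. We show that $f$ is an indicator.

For any three sets of finite measure,
\[
m(P\triangle Q)+m(Q\triangle R)-m(P\triangle R)
=2m\bigl(Q\setminus(P\cup R)\bigr)+2m\bigl((P\cap R)\setminus Q\bigr).
\]
For $(P,Q,R)=(E,A_n,D_n)$ the right side is at most $2m(E\cap D_n)$, which
tends to zero. The left side is unchanged by $T$. The same identity in
$Y'$ therefore gives
\[
m'\bigl(TA_n\setminus(TE\cup TD_n)\bigr)\longrightarrow0.
\]
If $B\subseteq Y'\setminus TE$ has finite measure, then also
$m'(TD_n\cap B)\to0$, and so $\int_Bf\,dm'=\lim m'(TA_n\cap B)=0$. Thus
$f$ vanishes outside $TE$, and
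\[
\int f\,dm'=\langle U1_A,U1_E\rangle=m(A)=\|U1_A\|^2=\int f^2\,dm'.
\]
As $0\leq f\leq1$, this forces $f=1_{A'}$ for a set $A'\subseteq TE$ of
measure $m(A)$. Weak convergence now gives
\[
m'\bigl((TA_n\cap TE)\triangle A'\bigr)
=m'(TA_n\cap TE)+m'(A')-2m'(TA_n\cap A')\longrightarrow0,
\]
so $A'\in\LL'$ by (A1).

Set $TA=A'$. The same construction for $T^{-1}$ uses $U^{-1}$ and gives
the inverse map. The first asserted identity says that $U$ preserves inner
products. Since $A\subseteq B$ exactly when $m(A\cap B)=m(A)$, the
extended map is an order isomorphism. It therefore preserves greatest
lower bounds, which are the intersections.
\end{proof}

Call $E\in\LL_1$ \emph{irreducible} if it is not the union of two members
of $\LL$ of measure less than one. The equality $E=A\cup B$ means that
$A,B\subseteq E$ and $m(A)+m(B)-m(A\cap B)=1$. By
Theorem~\ref{thm:extension}, surjective isometries therefore preserve
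irreducibility.

\begin{proposition}[Irreducible orbits]
\label{prop:irreducible}
For the families of Example~\ref{ex:admissible}, the subspace of
irreducible elements is homeomorphic to $\mathbb N$ in Type~$\I_\infty$,
to $(0,1]$ in Type~$\II_1$ and to $(0,\infty)$ in Type~$\II_\infty$. In
Type~$\III_0$ it is empty.
\end{proposition}

\begin{proof}
In the semifinite cases use right-continuous representatives. If $f$ takes
two distinct positive values and $c$ lies strictly between them, then
$f=\max\bigl(\min(f,c),\,f1_{\{f>c\}}\bigr)$ shows that $f$ is reducible.
Otherwise $f=f_a:=a^{-1}1_{(0,a)}$, where $a$ is the trace of a nonzero
finite projection. If $f_a$ is the maximum of two non-increasing
functions, one of them equals $a^{-1}$ at points arbitrarily close to $a$,
and so equals $f_a$. Thus the irreducible elements are the $f_a$. Since
$\|f_a-f_b\|_1=2(1-a/b)$ for $a\leq b$, the map $a\mapsto f_a$ is a
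homeomorphism onto this subspace.

In Type~$\III_0$ let $E\in\LL_1$ be a Borel lower set. Being stable under
$v_t$ for $t\geq0$, it meets $\{r<0\}$ in positive measure. The diagram
$G=\dn(E\cap\{r>b\})$ is contained in $E$, and Lemma~\ref{lem:small}(i)
gives $m(G\cap\{r<0\})\leq2e^{-b/3}$ for $b>0$. So $m(G)<1$ for large $b$.
Finitely many sets $W_1,\ldots,W_k\in\mathcal W$ cover the compact set
$\{r=b\}$, and hence cover $\{r\leq b\}$. Then
\[
E=G\cup(E\cap W_1)\cup\cdots\cup(E\cap W_k),
\]
and every term has measure less than one. The first partial union of
measure one exhibits $E$ as reducible.
\end{proof}

The irreducible orbits are the classes of the normalised traces of finite
corners. These are the fixed points used in \cite[Thm.~14.4]{Edalat},
which can thus be recognised from orbit distances alone.

\section{Rigidity in Type~\texorpdfstring{$\III_0$}{III0}}
\label{sec:rigidity}

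We need two lemmas on order isomorphisms, both proved in
Appendix~\ref{app:proofs}. The plane carries its coordinatewise order.

\begin{lemma}[Order determines directions]
\label{lem:plane}
An order isomorphism between dense subsets of $\R^2$ extends uniquely to
an order automorphism of $\R^2$. The extension either preserves each of
the two families of horizontal and vertical lines, or exchanges them.
\end{lemma}

\begin{lemma}[Measure determines scale]
\label{lem:line}
Let $(Z,\nu)$ and $(Z',\nu')$ be standard probability spaces. Give
$Z\times(0,\infty)$ the measure $\nu\otimes da$ and the order in which
$(z_1,a_1)\leq(z_2,a_2)$ means $z_1=z_2$ and $a_1\leq a_2$, and do the
same for $Z'$. Let $\Psi$ be a measure-preserving Borel order isomorphism
between conull Borel subsets of these spaces. Then
\[
\Psi(z,a)=(\beta z,\;a/u(z))\quad\text{almost everywhere},
\]
for a nonsingular isomorphism $\beta$ and a measurable
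$u:Z\to(0,\infty)$. In particular $\Psi$ commutes almost everywhere with
each dilation of the second coordinate.
\end{lemma}

\begin{theorem}[Rigidity]
\label{thm:rigidity}
Let $\alpha,\alpha'$ be properly ergodic flows and let
$T:\K(\alpha)\to\K(\alpha')$ be a surjective isometry. Then exactly one of
the following holds.
\begin{enumerate}
\item[\rm(i)] $T=\beta_*$ for a conjugacy $\beta$ from $\alpha$ to
$\alpha'$. In this case $T(\alpha_s)_*=(\alpha'_s)_*T$ for all $s$.
\item[\rm(ii)] $T=\beta_*\mathsf t$ for a conjugacy $\beta$ from
$\alpha^\dagger$ to $\alpha'$. In this case
$T(\alpha_s)_*=(\alpha'_{-s})_*T\neq(\alpha'_s)_*T$ for all $s\neq0$.
\end{enumerate}
The conjugacy is unique. Conversely, every map of either form is a
surjective isometry.
\end{theorem}

\begin{proof}
The converse and the commutation identities follow from the definition of
$\K$ and from \eqref{eq:transpose}. By Lemma~\ref{lem:span}, a nonsingular
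isomorphism is determined by its action on $\K$. This gives uniqueness. It
also gives $(\alpha'_s)_*\neq(\alpha'_{-s})_*$ on $\K(\alpha')$ for
$s\neq0$, since $\alpha'_{2s}$ is not the identity. So the two cases
exclude each other.

For existence, use $P_v$ and $P_{v'}$ to regard $T$ as a map
$\LL_1\to\LL'_1$, and extend it by Theorem~\ref{thm:extension}. Primes
refer throughout to $\alpha'$.

\medskip\noindent
\emph{Step 1: $T$ is induced by a map of points.}
The space $\LL_{\leq1}$ is separable. By Lemma~\ref{lem:exact} we can
choose a sequence of pairs $(A_n,A_n')$ of Borel lower sets, with
$A_n\in\LL_{\leq1}$ and $A_n'$ representing $TA_n$, such that the $A_n$
are dense in $\LL_{\leq1}$, every member of $\mathcal W$ occurs among the
$A_n$, and every member of $\mathcal W'$ occurs among the $A_n'$. Define
Borel maps into $\Xi=\{0,1\}^{\mathbb N}\setminus\{0\}$ by
\[
\kappa(y)=(1_{A_n}(y))_n,
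\qquad
\kappa'(y')=(1_{A'_n}(y'))_n .
\]
By Lemma~\ref{lem:small}(ii), $y\leq z$ if and only if
$\kappa(y)\geq\kappa(z)$ coordinatewise, and likewise for $\kappa'$. Both
maps are therefore injective, and so are Borel isomorphisms onto Borel
subsets of $\Xi$.

For each non-empty finite $J\subseteq\mathbb N$,
Theorem~\ref{thm:extension} gives
$m(\bigcap_{n\in J}A_n)=m'(\bigcap_{n\in J}A_n')$. Thus $\kappa_*m$ and
$\kappa'_*m'$ agree and are finite on the cylinders
$\{\xi:\xi_n=1\text{ for }n\in J\}$. These form a countable $\pi$-system
that covers $\Xi$ and generates its Borel sets, so
$\kappa_*m=\kappa'_*m'$. Consequently
\[
\Psi=(\kappa')^{-1}\kappa:Y_0\longrightarrow Y_0'
\]
is a measure-preserving order isomorphism between conull Borel sets.
Modulo null sets we have $\Psi A_n=TA_n$, and by density $\Psi A=TA$ for
all $A\in\LL_{\leq1}$.

\medskip\noindent
\emph{Step 2: $\Psi$ preserves or exchanges the two directions.}
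A point of $Y$ has trivial stabiliser in $\R^2$ if its image in $X$ has
trivial stabiliser in $\R$. After removing null sets we may therefore
assume that all points of $Y_0$ and $Y_0'$ have trivial stabiliser. Call
$y\in Y$ \emph{full} if $gy\in Y_0$ for almost every $g$, and similarly in
$Y'$. By Fubini's theorem the full points form invariant conull Borel
sets. Let $Y_1$ consist of those $y\in Y_0$ for which $y$ and $\Psi y$ are
both full.

Let $y\in Y_1$ and $z\in Y_0\cap\R^2y$. Since $y$ is full, $y$ and $z$
have a common lower bound in $Y_0$. Their images then have a common lower
bound, so $\Psi z\in\R^2\Psi y$, and $z\in Y_1$. The same argument applies
to $\Psi^{-1}$. Hence the formula
\[
\Psi(gy)=\gamma_y(g)\,\Psi y
\]
defines an order isomorphism $\gamma_y$ between conull subsets of $\R^2$.
Call $y$ \emph{direct} or \emph{reversed} according as its extension in
Lemma~\ref{lem:plane} preserves or exchanges the two families of lines.

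If $g_0y\in Y_1$, then $\gamma_{g_0y}(g)=\gamma_y(g+g_0)-\gamma_y(g_0)$.
So the alternative is constant along orbits. It is also measurable: for
almost every $y$ we have $v_1y\in Y_1$, and then $y$ is direct exactly
when $\pi_{v'}\Psi v_1y=\pi_{v'}\Psi y$. By ergodicity there is a conull
Borel set $Y_2\subseteq Y_1$ whose points are all direct or all reversed.
Put $w=v$ in the first case and $w=h$ in the second.

\medskip\noindent
\emph{Step 3: $\Psi$ intertwines the actions.}
For $y,z\in Y_2$, Step 2 shows that $z=w_ty$ for some $t\geq0$ if and only
if $\Psi z=v'_{t'}\Psi y$ for some $t'\geq0$. The same holds with $\bar w$
and $h'$ in place of $w$ and $v'$. Apply Lemma~\ref{lem:line} first in the
$w$- and $v'$-coordinates, and then in the $\bar w$- and $h'$-coordinates.
For each $t$ we obtain, almost everywhere,
\[
\pi_{v'}\Psi=\beta\pi_w,
\qquad
\Psi\bar w_t=h'_t\Psi,
\]
where $\beta$ is the nonsingular isomorphism from the first application.
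Hence
\[
\beta\alpha^w_t\pi_w=\pi_{v'}\Psi\bar w_t=\pi_{v'}h'_t\Psi
=\alpha'_t\beta\pi_w,
\]
so $\beta$ is a conjugacy from $\alpha^w$ to $\alpha'$. Since $\Psi$
preserves measure, $P_{v'}(\Psi A)=\beta_*P_wA$ for $A\in\LL_1$. The
original isometry is therefore $\beta_*P_wP_v^{-1}$. This is case (i) if
$w=v$ and case (ii) if $w=h$.
\end{proof}

\section{Orbit Geometry and Factor Type}
\label{sec:classification}

We can now prove the main result. The \emph{type} of a factor means one of
$\I_n$ with $n\geq2$, $\I_\infty$, $\II_1$, $\II_\infty$ and
$\III_\lambda$ with $0\leq\lambda\leq1$, including the value of $n$ or
$\lambda$.

\begin{theorem}[Orbit classification of factors]
\label{thm:main}
Let $\M,\N\neq\mathbb C$ be factors with separable predual.
\begin{enumerate}
\item[\rm(a)] The spaces $\Q(\M)$ and $\Q(\N)$ are isometric if and only
if $\M$ and $\N$ have the same type and, when this type is $\III_0$, the
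flow $\alpha^\N$ is conjugate to $\alpha^\M$ or to $(\alpha^\M)^\dagger$.
\item[\rm(b)] If both are of Type~$\III_0$, then $\beta\mapsto\beta_*$ is
a bijection from the conjugacies $\alpha^\M\to\alpha^\N$ onto the
surjective isometries $\Q(\M)\to\Q(\N)$ that commute with doubling. The
map $\beta\mapsto\beta_*\mathsf t$ is a bijection from the conjugacies
$(\alpha^\M)^\dagger\to\alpha^\N$ onto all the other surjective
isometries.
\item[\rm(c)] If both are of Type~$\III$, their flows of weights are
conjugate if and only if some surjective isometry $\Q(\M)\to\Q(\N)$
commutes with doubling.
\end{enumerate}
\end{theorem}

\begin{proof}
The orbit spaces have the following isometry invariants:
\[
\begin{array}{lcl}
\textbf{Type} & \textbf{Diameter} & \textbf{Further invariant}\\
\hline
\I_n & <2 & \text{dimension } n-1\\
\III_\lambda,\ 0<\lambda<1 & 2(1-\sqrt\lambda)/(1+\sqrt\lambda)
 & \text{infinite dimension}\\
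\III_1 & 0 & \text{a single point}\\
\I_\infty & 2 & \text{irreducible subspace } \mathbb N\\
\II_1 & 2 & \text{irreducible subspace } (0,1]\\
\II_\infty & 2 & \text{irreducible subspace } (0,\infty)\\
\III_0 & 2 & \text{no irreducible elements.}
\end{array}
\]
In Type~$\I_n$, Fact~\ref{fact:semifinite} describes an $(n-1)$-simplex of
functions that are all at least $1/n$ on $(0,1)$, which gives the first
row. The next two diameters are those of Fact~\ref{fact:HS}. For
$0<\lambda<1$, Lemma~\ref{lem:span} shows that the convex set
$\K(\alpha^\M)$ contains simplices of every dimension, so its topological
dimension is infinite. The last four rows are Example~\ref{ex:admissible}
and Proposition~\ref{prop:irreducible}.

The table distinguishes all the types. Conversely, outside Type~$\III_0$
the type determines the orbit space, by Facts~\ref{fact:semifinite}
and~\ref{fact:HS}. In Type~$\III_0$ apply Theorem~\ref{thm:rigidity}. This
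proves (a). Part (b) is the same theorem with $s=\log2$, by
\eqref{eq:doubling}.

For (c), a conjugacy induces an isometry commuting with doubling, again by
\eqref{eq:doubling}. Given such an isometry, the types agree by (a). This
determines the flow when $\lambda>0$, and (b) applies when $\lambda=0$.
\end{proof}

Together with Proposition~\ref{prop:parcel}, part (c) recovers the flow of
weights from a limiting face inside any one parcel. For injective factors
it recovers the algebra.

\begin{corollary}[A complete invariant of injective factors]
\label{cor:injective}
Two injective factors are isomorphic if and only if there is a surjective
isometry of their orbit spaces which, in Type~$\III_0$, commutes with
doubling. In Type~$\III_0$ every such isometry has the form
$[\varphi]\mapsto[\varphi\circ\Phi^{-1}]$ for a $*$-isomorphism $\Phi$.

Without doubling, a given orbit space belongs to at most two isomorphism
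classes of injective factors, and the value two occurs.
\end{corollary}

\begin{proof}
An isomorphism $\Phi$ extends to the cores, preserving the trace and the
dual action. If $\beta$ is the conjugacy it induces, then
$\widehat{\varphi\circ\Phi^{-1}}=\beta_*\widehat\varphi$. All assertions
except the last now follow from Theorem~\ref{thm:main} and
Fact~\ref{fact:injective}.

For the last, let $\alpha$ be the suspension, with constant roof one, of
an ergodic transformation of Krieger type $\III_1$. This flow is properly
ergodic, and it is not conjugate to $\alpha^\dagger$ by
\cite[Example~3.3]{VV}. The injective factors with flows $\alpha$ and
$\alpha^\dagger$ are not isomorphic, while $\mathsf t$ is an isometry
between their orbit spaces.
\end{proof}

The classification uses the whole metric space. The next result shows
that no invariant depending only on approximate finite configurations,
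as the diameter does, could replace it.

\begin{proposition}[Finite distance data]
\label{prop:finite}
Let $\M$ be of Type $\I_\infty$, $\II_1$, $\II_\infty$ or $\III_0$, and
let $k\geq2$. The closure of the set of distance matrices of $k$ points of
$\Q(\M)$ equals the closure of the set of $\ell^1$ distance matrices of
$k$ finitely supported probability vectors. In particular it does not
depend on $\M$.
\end{proposition}

\begin{proof}
Represent $\Q(\M)$ as a convex set of probability densities by
Fact~\ref{fact:semifinite} or~\ref{fact:HS}. Given $f_1,\ldots,f_k$ in
this set, partition the underlying space according to the signs of the
differences $f_i-f_j$. Integration over the cells gives probability
vectors with the same distances.

Conversely, let $p_1,\ldots,p_k$ be probability vectors on
$\{1,\ldots,N\}$ and let $\varepsilon>0$. By (A3) there are densities
$g_1,\ldots,g_N\in\Q(\M)$ with $\int\min(g_a,g_b)<\varepsilon$ for
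$a\neq b$. If $|c_a|\leq1$, separating the positive and negative
coefficients gives
\[
\sum_a|c_a|-2N^2\varepsilon
\leq\Bigl\|\sum_ac_ag_a\Bigr\|_1\leq\sum_a|c_a|.
\]
The mixtures $f_i=\sum_ap_i(a)g_a$ thus reproduce the distances of the
$p_i$ to within $2N^2\varepsilon$.
\end{proof}

\section{Open Problems and Further Directions}
\label{sec:open}

In Type~$\III_\lambda$ with $0<\lambda<1$ we have classified the orbit
spaces but have not described their individual isometries. Rotations and
transposition are isometries, and we expect that they generate all of
them. The proof of Theorem~\ref{thm:extension} does not apply, because a
space of diameter less than two has no escaping sequence.

A second question concerns stability. Proposition~\ref{prop:finite}
compares finite configurations only. It would be useful to know what
relation between two flows is forced by a small Gromov--Hausdorff distance
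between the full orbit spaces. Finally, the norm distance could be
replaced by the Bures distance, which is closer to entanglement
conversion. Our use of sets and their intersections is specific to the
norm.

\section{Conclusion: What Orbit Geometry Determines}
\label{sec:conclusion}

We have determined exactly what the distances between unitary orbits of
normal states reveal about a factor with separable predual. They give its
type and, in Type~$\III_0$, the unordered pair formed by the flow of
weights and its adjoint. Adjoining a maximally mixed qubit selects the
flow from this pair. The parcel classification thereby extends from five
classes to a complete invariant of injective factors.

The results also locate these invariants relative to finite precision. In
Type~$\III$, every parcel already has the Connes invariant as its modular
spectrum, and contains a face that carries the flow of weights. Like the
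faces themselves, however, the orbit geometry belongs to the exact limit.
Finitely many approximate orbit distances do not distinguish one
Type~$\III_0$ factor from another.

\appendix

\section{Proofs of the Auxiliary Lemmas}
\label{app:proofs}

\noindent{\bf Lemma~\ref{lem:model}}~(Continuous model)
\begin{proof}
Replace the given probability measure $\mu_0$ by the equivalent measure
\[
\mu(B)=\tfrac14\int_\R e^{-|t|/2}\mu_0(\alpha_tB)\,dt.
\]
Then $e^{-|s|/2}\mu(B)\leq\mu(\alpha_sB)\leq e^{|s|/2}\mu(B)$. The
logarithmic Radon--Nikodym derivatives $\ell_s\in L^\infty$ satisfy
$\|\ell_s\|\leq|s|/2$ and $\ell_{s+t}=\ell_s\circ\alpha_t+\ell_t$. Hence
\[
\|\ell_{s+t}-\ell_s\|\leq|t|/2,
\qquad
\|\ell_s\circ\alpha_t-\ell_s\|\leq|t|.
\]
The functions on which the flow acts norm-continuously form a
$C^*$-subalgebra of $L^\infty$, weak$^*$ dense by convolution. It contains
the norm-separable family $(\ell_s)$. Choose in it a separable, invariant,
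unital and weak$^*$ dense $C^*$-subalgebra containing this family. Its
spectrum is compact and metrisable, the flow acts continuously on it, and
$\mu$ defines a measure of full support with the same $L^\infty$ algebra.
Norm continuity of $s\mapsto\ell_s$ gives joint continuity of $\ell$, and
the identity and the bound hold at every point of the spectrum.
\end{proof}

\noindent{\bf Lemma~\ref{lem:diagram}}~(Diagram representation)
\begin{proof}
Use $w$-coordinates. Let $A$ have finite measure and satisfy
$w_tA\subseteq A$ modulo null sets for each $t\geq0$. By Fubini's theorem,
for almost every $z$ we have $1_A(z,a)\geq1_A(z,b)$ for almost all pairs
$a<b$. The section of $A$ over $z$ therefore agrees almost everywhere with
$(0,f(z))$, where $f(z)$ is its length. So these sets $A$ are exactly the
subgraphs of integrable functions $f\geq0$, and $P_wA=f\nu_w$. Inclusion
of subgraphs corresponds to the order of functions, and
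$m(A\triangle B)$ to their $L^1$ distance.

The sets $w_sA$ and $\bar w_sA$ are again of this kind, and
\eqref{eq:scale} gives
\[
P_w(w_sA)=e^{-s}P_wA,
\qquad
P_w(\bar w_sA)=e^{-s}(\alpha^w_s)_*P_wA.
\]
This proves the stated identity. It also shows that $A$ is a diagram
exactly when $\chi=P_wA$ satisfies $e^{-s}(\alpha^w_s)_*\chi\leq\chi$ for
$s\geq0$, which is the inequality defining $\K(\alpha^w)$.
\end{proof}

\noindent{\bf Lemma~\ref{lem:exact}}~(Exact representatives)
\begin{proof}
Take a Borel representative $A$ and put
\[
A^\circ=\{y:gy\in A\text{ for almost every }g\geq0\}.
\]
This is a Borel lower set, and by Fubini's theorem it contains almost
every point of $A$. Again by Fubini's theorem, $gA^\circ\subseteq A$
modulo null sets for almost every $g=(s,t)\geq0$. Hence
$e^{-s-t}m(A^\circ)\leq m(A)$ for arbitrarily small $g$, and
$m(A^\circ)\leq m(A)<\infty$. So $A^\circ=A$ almost everywhere.
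\end{proof}

\noindent{\bf Lemma~\ref{lem:plane}}~(Order determines directions)
\begin{proof}
We use the classical completion by cuts \cite{MacNeille}. Let
$P\subseteq\R^2$ be dense. Call a non-empty subset of $P$ a \emph{cut} if
it is the set of all lower bounds in $P$ of a non-empty $S\subseteq P$.
Write $P_p=\{q\in P:q\leq p\}$ for $p\in\R^2$. The cut defined by $S$ is
$P_{\inf S}$. By density,
\[
p=\inf\{q\in P:q\geq p\}=\sup P_p .
\]
Hence $p\mapsto P_p$ is an order isomorphism of $\R^2$ onto the cuts,
ordered by inclusion. An order isomorphism of dense sets carries cuts to
cuts, and so extends to $\R^2$. The extension is unique because
$p=\sup P_p$.

Two points lie on a common horizontal or vertical line exactly when they
are comparable and the order interval between them is a chain. The maximal
sets of points that are pairwise related in this way are the horizontal
and vertical lines. An order automorphism therefore permutes these lines.
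Two distinct such lines are parallel exactly when they are disjoint, so
the two families are preserved or exchanged.
\end{proof}

\noindent{\bf Lemma~\ref{lem:line}}~(Measure determines scale)
\begin{proof}
Two points are comparable exactly when they lie over the same base point.
The first coordinate of $\Psi$ is therefore constant on fibres, and by
Fubini's theorem it agrees almost everywhere with $\beta(z)$ for a Borel
map $\beta$. The same argument for $\Psi^{-1}$ gives an inverse of $\beta$
modulo null sets. Both maps are nonsingular because $\Psi$ preserves
measure.

Write $\Psi(z,a)=(\beta z,b_z(a))$. For almost every $z$, the function
$b_z$ is increasing on a conull subset of $(0,\infty)$. For rational $q>0$
let $u_q(z)$ be the length of $\{a:b_z(a)<q\}$. Then, for almost every
$(z,a)$ and all such $q$,
\[
b_z(a)<q\iff a<u_q(z).
\]
Preservation of measure gives $\int_Bu_q\,d\nu=q\,\nu'(\beta B)$ for every
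Borel set $B$. Hence $u_q=qu$ almost everywhere, where $u=u_1$ is finite
and strictly positive almost everywhere. The displayed equivalence now
gives $b_z(a)=a/u(z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP}
C.~A. Akemann, J.~Anderson and G.~K. Pedersen,
Excising states of $C^*$-algebras,
\emph{Canad. J. Math.} 38 (1986), 1239--1260.

\bibitem{Arveson}
W.~Arveson, Operator algebras and invariant subspaces,
\emph{Ann. of Math.} 100 (1974), 433--532.

\bibitem{Connes73}
A.~Connes, Une classification des facteurs de type III,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 133--252.

\bibitem{Connes76}
A.~Connes, Classification of injective factors,
\emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{CHS}
A.~Connes, U.~Haagerup and E.~St{\o}rmer,
Diameters of state spaces of type III factors,
in \emph{Lecture Notes in Math.} 1132, Springer, 1985, 91--116.

\bibitem{CS}
A.~Connes and E.~St{\o}rmer,
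Homogeneity of the state space of factors of type III$_1$,
\emph{J. Funct. Anal.} 28 (1978), 187--196.

\bibitem{CT}
A.~Connes and M.~Takesaki, The flow of weights on factors of type III,
\emph{T\^ohoku Math. J.} 29 (1977), 473--575.

\bibitem{Dixmier}
J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Edalat}
A.~Edalat, Finite-precision algebraic quantum field theory: quantum
parcels, locality, modular structure and factors, arXiv:2607.24445.

\bibitem{Haagerup}
U.~Haagerup, Connes' bicentralizer problem and uniqueness of the injective
factor of type III$_1$, \emph{Acta Math.} 158 (1987), 95--148.

\bibitem{HS}
U.~Haagerup and E.~St{\o}rmer, Equivalence of normal states on von Neumann
algebras and the flow of weights, \emph{Adv. Math.} 83 (1990), 180--262.

\bibitem{Hamachi}
T.~Hamachi, The normalizer group of an ergodic automorphism of type III
and the commutant of an ergodic flow,
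\emph{J. Funct. Anal.} 40 (1981), 387--403.

\bibitem{HN}
F.~Hiai and Y.~Nakamura, Distance between unitary orbits in von Neumann
algebras, \emph{Pacific J. Math.} 138 (1989), 259--294.

\bibitem{KR}
R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the Theory of
Operator Algebras, Vol.~II}, American Mathematical Society, 1997.

\bibitem{KOS}
Y.~Kawahigashi, Y.~Ogata and E.~St{\o}rmer, Normal states of type III
factors, \emph{Pacific J. Math.} 267 (2014), 131--139.

\bibitem{Krieger}
W.~Krieger, On ergodic flows and the isomorphism of factors,
\emph{Math. Ann.} 223 (1976), 19--70.

\bibitem{LLSW}
R.~Longo, L.~van Luijk, A.~Stottmeister and H.~Wilming,
Approximate unitary equivalence of normal states, arXiv:2612.30990.

\bibitem{LSWW1}
L.~van Luijk, A.~Stottmeister, R.~F. Werner and H.~Wilming,
Embezzlement of entanglement, quantum fields, and the classification of
von Neumann algebras, arXiv:2401.07299.

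\bibitem{LSWW2}
L.~van Luijk, A.~Stottmeister, R.~F. Werner and H.~Wilming,
Pure state entanglement and von Neumann algebras, arXiv:2409.17739.

\bibitem{MacNeille}
H.~M. MacNeille, Partially ordered sets,
\emph{Trans. Amer. Math. Soc.} 42 (1937), 416--460.

\bibitem{Malament}
D.~B. Malament, The class of continuous timelike curves determines the
topology of spacetime, \emph{J. Math. Phys.} 18 (1977), 1399--1404.

\bibitem{MT}
L.~Moln\'ar and W.~Timmermann, Isometries of quantum states,
\emph{J. Phys. A} 36 (2003), 267--273.

\bibitem{Mori}
M.~Mori, Tingley's problem through the facial structure of operator
algebras, \emph{J. Math. Anal. Appl.} 466 (2018), 1281--1298.

\bibitem{Schoenberg}
I.~J. Schoenberg, Metric spaces and positive definite functions,
\emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem{ST}
C.~E. Sutherland and M.~Takesaki, Right inverse of the module of
approximately finite dimensional factors of type III and approximately
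finite ergodic principal measured groupoids,
\emph{Fields Inst. Commun.} 20 (1998), 149--159.

\bibitem{Takesaki}
M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{VV}
S.~Vaes and B.~Verjans, Orbit equivalence superrigidity for type III$_0$
actions, \emph{Ergodic Theory Dynam. Systems} 43 (2023);
arXiv:2205.15457.

\bibitem{Zeeman}
E.~C. Zeeman, Causality implies the Lorentz group,
\emph{J. Math. Phys.} 5 (1964), 490--493.

\end{thebibliography}

\end{document}
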